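\documentclass{elsarticle}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsc{opt}}
\newcommand{\ALG}{\textsc{alg}}
\newcommand{\LFF}{\textsc{lff}}
\newcommand{\Sstar}{S^*}

\begin{document}

\begin{frontmatter}

\title{One Online Algorithm with Advice for \\ Bin Packing and Scheduling Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider online bin packing, and online scheduling on identical machines for makespan, machine covering and the $\ell_p$ norm. Renault, Ros\'en and van Stee proved that $O\left(\frac1\eps\log\frac1\eps\right)$ bits of advice per request suffice to come within a factor $1\pm\eps$ of the optimum for each of these problems. We give a short, self-contained proof of their theorem, which also lowers the advice to $O\left(\log\frac1\eps\right)$ bits per request. The same algorithm serves all four problems. It is told the type of the current request and the type of the next request that will join it, and it makes no use of bin or machine patterns.
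\end{abstract}

\end{frontmatter}

\section{Introduction}

An online algorithm has to serve each request before it sees the next one, and its competitive ratio measures what this ignorance costs. Online computation with advice asks how much information about the future removes the cost. In the model of Emek et al.~\cite{EFKR11}, an oracle that knows the whole input attaches a fixed number of bits to every request.

For bin packing and scheduling, the oracle could name the bin or machine of each request in an optimal solution, but the length of such a name grows with the instance. Renault, Ros\'en and van Stee~\cite{RRvS15} showed that a constant number of bits per request is enough to get arbitrarily close to the optimum. In this paper, we derive their theorem from one observation about first fit.

\subsection{Related Work.}

The algorithms of~\cite{RRvS15} classify the large requests into types and describe each bin or machine of a near-optimal solution by a \emph{pattern}, the list of its types. The patterns are sent with the first requests, at a cost of $O\left(\frac1\eps\log\frac1\eps\right)$ bits each. Small requests follow a pointer that is moved by further advice, and the bins or machines have to be arranged so that the pointer visits the right ones. For scheduling, the length of a pattern is bounded separately for each objective. We know of no later improvement of these per-request bounds. For the dual bin packing problem, Renault~\cite{Ren16} gave a scheme with $O(1/\eps)$ bits per request.

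In the semi-online advice model of B\"ockenhauer et al.~\cite{BKKKM09}, the advice is on a tape that can be read ahead. Bin packing was studied in this model by Boyar et al.~\cite{BKLL14}. Near-optimal schedules with advice sublinear in the number of jobs are due to Albers and Hellwig~\cite{AH14} and Dohrau~\cite{Doh15} for makespan, and to Boyar et al.~\cite{BFKM16} for more general objectives. Borodin et al.~\cite{BPS18} gave a simple scheme for dual bin packing. See~\cite{Survey16} for a survey.

\subsection{Our Results.}

We prove the main result of~\cite{RRvS15} in the following stronger form.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1/2$, there is a deterministic online algorithm with $4\log\frac1\eps+O(1)$ bits of advice per request that is strictly $(1+\eps)$-competitive for bin packing, makespan and the $\ell_p$ norm, $1<p\le\infty$, and strictly $1/(1-\eps)$-competitive for machine covering.
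\end{theorem}

The theorem follows from Theorems~\ref{thm:bin} and~\ref{thm:obj}, applied with $1/\lceil 3/\eps\rceil$ in place of $\eps$. These have the same explicit ratios as the corresponding theorems of~\cite{RRvS15}, and use less advice for every $\eps$. Theorem~\ref{thm:frame} recovers the machine-by-machine guarantee of that paper. Section~\ref{sec:lb}, which is not needed for Theorem~\ref{thm:main}, recalls its lower bound for optimal schedules and shows that $\Omega\left(\log\frac1\eps\right)$ bits are necessary for bin packing, makespan and machine covering.

\subsection{Our Techniques.}

Suppose that the oracle runs first fit on typed requests, with a notion of ``fit'' that only it knows, and that a bin which refuses a type never accepts that type again. An online algorithm can copy this run if it knows, for each nonempty bin, the type of the next request that the bin will receive (Lemma~\ref{lem:sim}). This lemma replaces the patterns, the pointer and the arrangement of the bins or machines. It does not depend on how many requests share a bin, so small requests are covered too, and no bound on the number of large jobs per machine is needed. What remains is to choose a notion of fit for each problem, which is an offline task.

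The tools for that task are known. We use the linear grouping of Fernandez de la Vega and Lueker~\cite{VL81}, size classes as in Hochbaum and Shmoys~\cite{HS87}, and an exchange argument of the kind used in~\cite{Woe97,AAWY97,RRvS15}. Reserved slots appear in~\cite{AH14,BPS18}, and the averaging argument for small items appears in~\cite{BPS18}, where it is attributed to Kellerer. Sending a large item to the oldest bin with a vacancy for its type, and treating a small optimum directly, are both from~\cite{RRvS15}. Advice about the next use of the resource just used is familiar from the $k$-server problem~\cite{BKKK11,RR15}. To our knowledge, Lemma~\ref{lem:sim} and its use for these problems are new.

\section{Preliminaries}

Logarithms are to base $2$. In Sections~\ref{sec:ff}--\ref{sec:sch}, we let $\eps=1/k$ for an integer $k\ge2$, and we call the elements of $T=\{0,1,\dots,k^2\}$ \emph{types}.

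\subsection{Online Advice Model.}

The input is a sequence $\sigma=\langle r_1,\dots,r_n\rangle$. Each $r_i$ arrives together with $b$ bits, which may be any function of $\sigma$. The action taken on $r_i$ may depend only on $r_1,\dots,r_i$ and their advice. An algorithm is \emph{strictly $c$-competitive} if $\ALG(\sigma)\le c\cdot\OPT(\sigma)$ for all $\sigma$ or, for a maximization problem, if $\ALG(\sigma)\ge\OPT(\sigma)/c$ for all $\sigma$.

\subsection{Bin Packing and Scheduling.}

In bin packing, the requests are items with sizes in $(0,1]$, to be placed into as few bins of capacity $1$ as possible. In scheduling, the requests are jobs with positive sizes (processing times), to be placed on $m$ identical machines. The \emph{load} $L_j(S)$ is the total size on machine $j$ in schedule $S$. The objective is to minimize $\max_j L_j(S)$ (makespan), to maximize $\min_j L_j(S)$ (machine covering), or to minimize $(\sum_j L_j(S)^p)^{1/p}$ (the $\ell_p$ norm, where $p=\infty$ means makespan).

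A \emph{container} is a bin or a machine. Of two nonempty containers, the \emph{older} one is the one that received its first request earlier.

\section{First Fit with Advice}\label{sec:ff}

A \emph{first fit run} on $\sigma$ places the requests, in order, into initially empty containers. Every request has a type in $T$. At each step, each container \emph{accepts} some types and rejects the others, and two conditions hold.
\begin{itemize}
\item[(F1)] A container that rejects a type also rejects it at all later steps.
\item[(F2)] A request of type $t$ goes to the oldest nonempty container that accepts $t$. If there is none, it goes to an empty container that accepts $t$.
\end{itemize}
The types and the acceptance rules may depend on all of $\sigma$. To define a run, it suffices to give rules that satisfy (F1) and to check that each request is accepted by some container when it arrives.

\paragraph{The Algorithm}
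Labelled first fit, $\LFF$, keeps a label from $T\cup\{\bot\}$ on every nonempty container. The advice for a request is a pair $(t,t')\in T\times(T\cup\{\bot\})$. The algorithm puts the request into the oldest container labelled $t$, or into an empty container if no label is $t$. It then gives that container the label $t'$.

There are $(k^2+1)(k^2+2)\le 2k^4$ pairs, so $\LFF$ uses at most $4\log\frac1\eps+2$ bits per request.

\begin{lemma}\label{lem:sim}
For every first fit run on $\sigma$, there is advice with which $\LFF$ produces the same assignment, up to renaming the containers.
\end{lemma}

\begin{proof}
The advice for a request is its own type $t$ and the type $t'$ of the next request that the run puts into the same container, with $t'=\bot$ if there is none.

Suppose that $\LFF$ has copied the run up to, but not including, a request $r$ of type $t$. Then each nonempty container is labelled with the type of the next request that it receives in the run, if any. A container labelled $t$ therefore accepts $t$ now or at a later step. By (F1), it accepts $t$ now.

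If the run puts $r$ into a nonempty container, then that container is labelled $t$. It is the oldest one that accepts $t$, hence the oldest one labelled $t$, and $\LFF$ chooses it. Otherwise, no nonempty container accepts $t$. Then no label is $t$, and $\LFF$ also chooses an empty container.
\end{proof}

\section{Online Algorithms with Advice for Bin Packing}\label{sec:bin}

\begin{theorem}\label{thm:bin}
With $4\log\frac1\eps+2$ bits of advice per request, $\LFF$ is strictly $(1+3\eps)$-competitive for bin packing.
\end{theorem}

\begin{proof}
Let $\Sstar$ be an optimal packing, with $N$ bins. By Lemma~\ref{lem:sim}, it suffices to find a first fit run that yields a feasible packing into at most $(1+3\eps)N$ bins. If $N\le|T|$, give each bin of $\Sstar$ and its items a type of their own, and let the bin accept only that type. This run produces $\Sstar$. So assume that $N>k^2+1\ge2k$, and let $h=\lceil N/k\rceil$.

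\emph{Types.} Items of size at most $1/(k+1)$ are \emph{small} and have type $0$. The others are \emph{large}. A bin holds at most $k$ large items, so there are at most $kN\le k^2h$ of them. Sort them by nonincreasing size and cut the list into groups of $h$ items, the last group possibly shorter. The items of the $t$-th group have type $t$, where $1\le t\le k^2$.

\emph{Rules.} The run has $h$ \emph{private} bins and $N+h$ \emph{shared} bins. A private bin accepts type $1$ while it is empty, and accepts nothing else. Identify $N$ of the shared bins with the bins of $\Sstar$. For each large item outside the last group, say of type $t$, reserve in its bin of $\Sstar$ a \emph{slot} of the same size for one item of type $t+1$. The \emph{commitment} of a shared bin is the total size of its slots, filled or not, plus that of the small items it has received. A shared bin accepts
\begin{itemize}
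\item a type $t\ge2$ while it has a vacant slot for $t$, which the item then fills;
\item type $0$ while its commitment is at most $k/(k+1)$;
\end{itemize}
and it never accepts type $1$. These rules satisfy (F1).

\emph{Every item is accepted.} Each large type has at most $h$ items. There are $h$ private bins for type $1$, and $h$ slots for each type $t\ge2$ that occurs. The commitments always add up to at most the total size of all items, which is at most $N\le(N+h)\frac{k}{k+1}$. Hence some shared bin always accepts type $0$.

\emph{The packing.} A private bin holds at most one item. The commitment of a shared bin is initially at most $1$, since $\Sstar$ is feasible. It grows only when it is at most $k/(k+1)$, and then by at most $1/(k+1)$, so it never exceeds $1$. By the sorting, no large item is bigger than the slot it fills. Thus the packing is feasible. Since $N\ge2k$, the number of bins is at most $N+2h\le N+2N/k+2\le(1+3\eps)N$.
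\end{proof}

\section{Online Algorithms with Advice for Scheduling}\label{sec:sch}

We first show that $\LFF$ can follow a given schedule machine by machine. We then choose the schedule to follow, in the same way for all three objectives.

\subsection{General Framework}

\begin{theorem}\label{thm:frame}
Let $U\ge0$, and let $\Sstar$ be a schedule in which every job of size greater than $U$ is alone on its machine. With $4\log\frac1\eps+2$ bits of advice per request, $\LFF$ produces a schedule $S$ such that, after renumbering the machines,
\[
|L_j(S)-L_j(\Sstar)|\le\eps L_j(\Sstar)+\eps U\qquad\text{for all } j.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sim}, it suffices to obtain $S$ from a first fit run.

\emph{Types and rules.} A job of size $v$ is \emph{huge} if $v>U$, \emph{large} if $\eps U<v\le U$, and \emph{small} otherwise. Huge jobs have type $0$. A large job has type $\lceil v/(\eps^2U)\rceil\in\{k+1,\dots,k^2\}$. This leaves the types $1$ and $2$ for the small jobs. Let $y_j$ be the total size of the small jobs on machine $j$ in $\Sstar$, and let $x_j$ be the corresponding total so far in the run. Machine $j$ accepts
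\begin{itemize}
\item a type $t\notin\{1,2\}$ while it has fewer jobs of type $t$ than it has in $\Sstar$;
\item type $1$ while $x_j<y_j-\eps U$;
\item type $2$ while $x_j<y_j$.
\end{itemize}
These rules satisfy (F1). A small job is given type $1$ if some machine accepts type $1$ when the job arrives, and type $2$ otherwise.

\emph{Every job is accepted.} When a small job arrives, $\sum_jx_j<\sum_jy_j$, so some machine accepts type $2$. For each type $t\notin\{1,2\}$, the machines have exactly as many places as there are jobs. So these jobs are all accepted, and each machine ends with as many of them as it has in $\Sstar$.

\emph{The loads.} A machine that has a huge job in $\Sstar$ receives one huge job and nothing else. Renumber these machines among themselves so that their loads are as in $\Sstar$. Now let $j$ be any other machine.

Pair the large jobs of machine $j$ in $S$ with those in $\Sstar$, matching equal types. Paired sizes differ by less than $\eps^2U$, which is less than $\eps$ times either size. So the total sizes of the large jobs differ by at most $\eps L_j(\Sstar)$.

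It remains to show that $|x_j-y_j|\le\eps U$ at the end. A small job is added only when $x_j<y_j$, so $x_j\le y_j+\eps U$. Suppose that $x_j<y_j-\eps U$ at the end. Then machine $j$ accepted type $1$ throughout, and all small jobs had type $1$. A job of type $1$ never raises any $x_i$ above $y_i$. Hence $x_i\le y_i$ for all $i$, and $x_j<y_j$. This contradicts the final equality $\sum_ix_i=\sum_iy_i$.
\end{proof}

\subsection{Makespan, Machine Covering and the $\ell_p$ Norm}

\begin{lemma}\label{lem:alone}
For each of the three objectives, there is an optimal schedule in which every job larger than the minimum load is alone on its machine.
\end{lemma}

\begin{proof}
Among the optimal schedules, take one that minimizes the sum of the squared loads, and let $U$ be its minimum load. Suppose that a job larger than $U$ shares a machine of load $L$ with another job, of size $v$. Then $L>U+v$. Move the latter job to a machine of load $U$. The loads $U$ and $L$ become $U+v$ and $L-v$, which have the same sum and lie strictly between $U$ and $L$. So the maximum load does not rise and the minimum load does not fall. By strict convexity, the sum of the $q$-th powers of the loads falls for every $1<q<\infty$. The new schedule is thus optimal and has a smaller sum of squares, a contradiction.
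\end{proof}

\begin{theorem}\label{thm:obj}
With $4\log\frac1\eps+2$ bits of advice per request, $\LFF$ achieves a value of at most $(1+2\eps)\OPT$ for makespan and for the $\ell_p$ norm, and of at least $(1-2\eps)\OPT$ for machine covering.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:frame} to the schedule $\Sstar$ of Lemma~\ref{lem:alone}, with $U$ its minimum load. As $U\le L_j(\Sstar)$, we get
\[
(1-2\eps)L_j(\Sstar)\le L_j(S)\le(1+2\eps)L_j(\Sstar)\qquad\text{for all }j.
\]
Each objective is nondecreasing in every load and scales linearly with the loads.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lb}

The argument of this section is that of~\cite{BKLL14,RRvS15}. We state it for a general prefix, so that it also gives a bound in terms of $\eps$. Call a schedule \emph{balanced} if all its loads are $1$. If a balanced schedule exists, then for each of the three objectives only balanced schedules are optimal.

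\begin{lemma}\label{lem:lb}
Suppose that a job sequence $\sigma_1$ has schedules on $m$ machines with $D$ different multisets of loads, all loads being less than $1/2$. For each such multiset $\{a_1,\dots,a_m\}$, extend $\sigma_1$ by jobs of sizes $1-a_1,\dots,1-a_m$. An algorithm that balances all $D$ extensions needs at least $\log D$ bits of advice while serving $\sigma_1$.
\end{lemma}

\begin{proof}
The added jobs are larger than $1/2$, so a balanced schedule has one of them on each machine. Its loads after $\sigma_1$ must then be $a_1,\dots,a_m$. Thus the algorithm schedules $\sigma_1$ in $D$ different ways, which requires $D$ different advice strings.
\end{proof}

\begin{theorem}[\cite{RRvS15}]
For each scheduling objective, an optimal online algorithm needs at least $(n-2m)\log m$ bits of advice in total on $n\ge2m$ jobs, that is, $\left(1-\frac{2m}{n}\right)\log m$ bits per request.
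\end{theorem}

\begin{proof}
Let $\sigma_1$ consist of $n-m$ jobs of sizes $1/4,1/8,1/16,\dots$. Its subsets have distinct sums, all less than $1/2$. Placing the first $m$ jobs on different machines and the rest arbitrarily gives $D=m^{n-2m}$ in Lemma~\ref{lem:lb}.
\end{proof}

\begin{theorem}\label{thm:tight}
For bin packing, makespan and machine covering, the strict ratios of Theorem~\ref{thm:main} require $\frac14\log\frac1\eps-O(1)$ bits of advice per request, when $m$ is part of the input.
\end{theorem}

\begin{proof}
We may assume that $\eps<1/5$. Let $m$ be the largest integer with $\eps<\delta:=1/(5m^2)$. Let $\sigma_1$ consist of jobs of sizes $i\delta$ and $im\delta$, for $1\le i\le m$. Each permutation $\pi$ of $\{1,\dots,m\}$ gives a schedule with loads $(i+m\pi(i))\delta\le2/5$, and these loads determine $\pi$. So we can take $D=m!$.

In the extensions, all sizes and the number $1$ are multiples of $\delta>\eps$. Hence a schedule with makespan at most $1+\eps$, or minimum load at least $1-\eps$, is balanced. A packing into at most $(1+\eps)m<m+1$ bins consists of $m$ full bins, so it is balanced too. By Lemma~\ref{lem:lb}, an algorithm with $b$ bits per request has $2mb\ge\log m!\ge m\log(m/e)$. The claim follows from $m=\Theta(\eps^{-1/2})$.
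\end{proof}

\section{Comparison to the Semi-Online Advice Model}

Writing the advice of $\LFF$ on a tape takes $O\left(n\log\frac1\eps\right)$ bits. The tape versions in~\cite{RRvS15} have a term of this order and, in addition, $O\left(\frac1\eps\log\frac1\eps\right)$ bits for the pattern of each bin or machine. Our bound removes the second term. For scheduling with many more jobs than machines, the algorithms of~\cite{AH14,Doh15,BFKM16} use less advice in total, and we do not improve on them in that model.

\section{Conclusions}

A first fit run with a bounded number of types can be copied online from two types per request. This gives near-optimal bin packing and scheduling with $O\left(\log\frac1\eps\right)$ bits of advice per request. For the problems of Theorem~\ref{thm:tight}, the best leading constant lies between $1/4$ and $4$, and we leave its value open. That theorem concerns strict ratios, and does not settle how much advice an asymptotic ratio of $1+\eps$ requires for bin packing.

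\end{document}
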